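\documentclass[a4paper,10pt]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\up}[1]{\lceil #1\rceil_{\rho}}

\title{An approximation scheme for min-sum scheduling\\ under a fixed number of scenarios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of sequencing jobs on one machine when their processing times and weights are uncertain and described by $K$ scenarios. The cost in each scenario is the total weighted completion time. We give a deterministic PTAS for minimizing the worst-case cost, for every fixed~$K$. To our knowledge, no constant approximation factor was known before, even for $K=2$. The algorithm approximates the whole Pareto set, and so it also handles the expected cost, ordered weighted averages, and the usual risk measures.

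The guarantee holds for the stronger objective of weighted start times. This yields a PTAS for minimum feedback arc set when the weight matrix comes with a nonnegative factorization of bounded rank. It also extends the known PTAS for interval-order precedence constraints to unions of a fixed number of interval orders. Finally, we prove that two scenarios make the problem strongly NP-hard, which rules out an FPTAS unless P$=$NP.
\end{abstract}

\paragraph{Key words:} robust scheduling, scenarios, total weighted completion time, approximation scheme, Pareto set, feedback arc set

\section{Introduction}

A production sequence often has to be fixed before it is known how long the jobs will take and how urgent they will be. A standard model for this situation lists a few \emph{scenarios}, each of which specifies all processing times and weights, and asks for one sequence that does well in all of them~\cite{KY97,SG23}. A cautious planner minimizes the cost in the worst scenario. A planner who knows the probabilities of the scenarios may prefer the expected cost or a risk measure.

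We study this model for the total weighted completion time on a single machine. With one scenario, it is optimal to sort the jobs by the ratio of processing time to weight~\cite{Smith56}. With two scenarios in which both parameters vary, the pairwise preferences between jobs may be cyclic, and there is no such rule. We determine how well the problem can be approximated when the number~$K$ of scenarios is fixed: it has a PTAS for every~$K$, and it has no FPTAS for $K\ge2$ unless P$=$NP.

\subsection*{Previous work}

Robust single-machine scheduling goes back to Daniels and Kouvelis~\cite{DK95}. Yang and Yu~\cite{YY02} showed that the min-max problem is NP-hard for two scenarios and unit weights; further complexity results appear in~\cite{AD08}. Mastrolilli, Mutsanas, and Svensson~\cite{MMS13} studied its approximability. When $K$ is part of the input, they rule out a factor $\OO(\log^{1-\e}n)$ unless NP has quasi-polynomial algorithms, and they give a $2$-approximation for unit weights. For fixed~$K$, they solve the problem in polynomial time if all processing times and weights are also bounded by a constant.

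Later positive results likewise restrict the data. Kasperski and Zieli\'nski~\cite{KZ16,KZ17} consider ordered weighted averages and risk measures. They obtain a factor~$2$ for several criteria when one of the two parameters is certain; when both vary, the guarantee depends on the spread of the numbers. Gilenson, Naseraldin, and Yedidsion~\cite{GNY19} give a PTAS for the Pareto set with two scenarios and unit weights. With unit weights the problem is a multi-objective assignment problem, so the randomized scheme of Papadimitriou and Yannakakis~\cite{PY00} applies too. A related model on parallel machines, in which scenarios are subsets of jobs, is treated in~\cite{BEE25}.

For arbitrary data and fixed $K\ge2$, the best data-independent guarantee that we know is $\OO(\log n\log\log n)$. It is obtained by adding up the scenarios and applying an algorithm for minimum feedback arc set~\cite{Sey95,ENSS98}. The PTAS for feedback arc set in weighted tournaments~\cite{KS07} does not apply, since here different pairs of jobs interact on very different scales.

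Scenarios can also express precedence constraints. As we recall in Section~\ref{sec:applications}, one extra scenario suffices for an interval order. Scheduling under such an order is NP-hard~\cite{AMMS11}, and a PTAS for it was found by Sitters~\cite{Sit21}. Thus the case $K=2$ already contains a problem whose approximation scheme is far from immediate.

\subsection*{Our results}

Our main result (Section~\ref{sec:ptas}) is a polynomial-time algorithm, for fixed $K$ and~$\e$, that outputs a set of sequences with the following property. Every sequence is matched within a factor $1+\e$, in all scenarios simultaneously, by one in the set. We make no assumption on the size of the numbers, and the guarantee holds even if jobs pay for their start times instead of their completion times.

We use two ingredients from the scheme of Megow and Verschae~\cite{MV18} for a machine of varying speed. The first is to round the \emph{remaining weight} geometrically, which is the weight-axis counterpart of the rounding of time in~\cite{ABC99}. The second is a dynamic program over a polynomial family of job sets. Their family is built by sorting jobs, which is not available to us, and most of our work goes into a different construction.

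We treat the rounded remaining weight of a reference sequence as a price for processing time. Each job books its processing time, scenario by scenario, as early as this is cheap. The bookings raise the costs of other jobs and so trigger further bookings, but we show that a fixed point of this process is almost free. Once the bookings are made, each job has a window in which it sees only a constant number of relevant changes. This lets us rearrange the jobs so that every prefix at which we cut the sequence can be recovered from a constant number of points of the rounded curves and a short list of counts.

In Section~\ref{sec:applications} we derive approximation schemes for the min-max and other criteria, for feedback arc set with weights of bounded nonnegative rank, and for precedence constraints generated by a fixed number of interval orders. In Section~\ref{sec:hardness} we show that the average and the min-max problem are strongly NP-hard for $K=2$.

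\section{Model, definitions, and preliminaries}
\label{sec:prelim}

\subsection{Problem definition}

There is a set $J$ of $n\ge2$ jobs. In scenario $k\in\{1,\dots,K\}$, job~$j$ has an integer processing time $p_{jk}\ge0$ and an integer weight $w_{jk}\ge0$. We write $p_k(S)=\sum_{j\in S}p_{jk}$ for $S\subseteq J$, and $L$ for the length of the input. A \emph{schedule}~$\pi$ is a permutation of the jobs, which are run in this order without idle time. Its total weighted start time in scenario~$k$ is
\[
 Z_k(\pi)=\sum_{i\text{ before }j\text{ in }\pi}p_{ik}w_{jk}.
\]
The total weighted completion time is $Z_k(\pi)+\sum_jp_{jk}w_{jk}$. The added term is nonnegative and independent of~$\pi$. Hence a multiplicative guarantee for $Z_k$ carries over to completion times, and we work with~$Z_k$.

\begin{definition}
A set $\Pi$ of schedules is an \emph{$\e$-Pareto set} if for every schedule $\pi^*$ there is $\pi\in\Pi$ with $Z_k(\pi)\le(1+\e)Z_k(\pi^*)$ for all~$k$.
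\end{definition}

\subsection{Elapsed time and remaining weight}

Suppose that the jobs are numbered $1,\dots,n$ in the order of a schedule~$\pi^*$. For $t\in\{0,\dots,n\}$, \emph{gap~$t$} is the place after the first $t$ jobs. The elapsed time and the remaining weight at this gap are
\[
 P_k(t)=\sum_{j\le t}p_{jk}\qquad\text{and}\qquad W_k(t)=\sum_{j>t}w_{jk}.
\]
The cost can be summed along either axis of the two-dimensional Gantt chart~\cite{EEI64,GW00}:
\begin{equation}\label{eq:axes}
 Z_k(\pi^*)=\sum_jw_{jk}P_k(j-1)=\sum_jp_{jk}W_k(j).
\end{equation}
The second sum shows that a unit of processing time placed in gap~$t$ has price $W_k(t)$.

\section{A PTAS for a fixed number of scenarios}
\label{sec:ptas}

Fix a rational $0<\e\le1/4$, and let
\[
 \rho=1+\e,\qquad R=\lceil\log_\rho(2K/\e)\rceil,\qquad\delta=\rho^{-R}.
\]
Then $2\delta\le\e/K\le1/4$. For $x>0$, let $\up{x}$ be the least integer power of $\rho$ that is at least~$x$, and let $\up{0}=0$.

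Let $\pi^*$ be an arbitrary schedule that we want to match. Let $B_k$ be the least power of two that is at least $\max\{1,Z_k(\pi^*)\}$. There are $\OO(L)^K$ candidates for $(B_1,\dots,B_K)$, and the algorithm tries all of them. Let $V\ge1$ be the maximum of $1$ and all input numbers. We replace every zero in the input by $\e/(n^2V)$, which adds at most $\e$ to any cost. Then we divide the weights of scenario~$k$ by $B_k$ and round all processing times and weights up to powers of~$\rho$. If $z_k$ denotes the cost in this rounded instance, then every schedule $\pi$ satisfies
\begin{equation}\label{eq:rounding}
 Z_k(\pi)/B_k\ \le\ z_k(\pi)\ \le\ \rho^2\bigl(Z_k(\pi)+\e\bigr)/B_k.
\end{equation}
In particular, $z_k^*:=z_k(\pi^*)\le\rho^3\le2$.

For the rest of this section, $p_{jk}$ and $w_{jk}$ are the rounded values. They are positive powers of $\rho$ whose exponents have absolute value $\OO(L/\e)$. In the analysis we number the jobs in the order of~$\pi^*$. The algorithm does not know this numbering, and it breaks ties by the order in which the jobs appear in the input.

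\subsection{Dynamic program}

A \emph{chain} is a nested sequence of job sets from $\emptyset$ to~$J$. A schedule \emph{follows} a chain if every set of the chain is a prefix of the schedule. The next lemma is the usual rounding scheme for multi-objective shortest paths; see, e.g.,~\cite{PY00}.

\begin{lemma}\label{lem:dp}
Given a family $\F$ of job sets, we can compute in time polynomial in $L$, $|\F|$, and $(n/\e)^K$ a set of schedules with the following property. Suppose that $y_1,\dots,y_K\le13$ and that $\F$ contains a chain such that all schedules following it satisfy $z_k\le y_k$ for every~$k$. Then one of the computed schedules satisfies $z_k\le y_k+\e$ for every~$k$.
\end{lemma}

\begin{proof}
Form an acyclic digraph on $\F$ with an arc $(S,S')$ whenever $S\subsetneq S'$. The $k$-th length of this arc is the cost in scenario~$k$ of the jobs in $S'\setminus S$ when they are run in input order directly after~$S$. It does not depend on the order within~$S$. A path from $\emptyset$ to $J$ thus defines a schedule whose costs are the lengths of the path.

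Round all arc lengths up to multiples of $\e/n$. A path has at most $n$ arcs, so its lengths grow by at most~$\e$. Going through $\F$ in order of cardinality, store for each $S$ and each vector in $[0,14]^K$ of multiples of $\e/n$ one path from $\emptyset$ to $S$ with these rounded lengths, if there is one. Output the schedules stored for $S=J$. The path along the given chain shows that one of them is as required.
\end{proof}

It remains to find a family of polynomial size that contains a good chain. In Sections~\ref{sec:booking}--\ref{sec:regroup} we derive such a chain from~$\pi^*$; this part is only analysis. In Section~\ref{sec:search} we show how to list its sets without knowing~$\pi^*$.

\subsection{Booking processing time}
\label{sec:booking}

We round the remaining weight to $\beta_k(t)=\up{W_k(t)}$, a nonincreasing function of~$t$. For the elapsed time we construct upper bounds $\alpha_k(t)$ that leave room for moving jobs. Given functions $\alpha_1,\dots,\alpha_K$ on the gaps, define
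\begin{align}
 \psi_j&=\max_k\,\max\bigl\{p_{jk}\beta_k(j),\ w_{jk}\alpha_k(j-1)\bigr\},\label{eq:psi}\\
 A_k(t)&=\bigl\{j\in J:\ p_{jk}\beta_k(t)\le\rho\,p_{jk}\beta_k(j)+2\delta\psi_j\bigr\}.\label{eq:booked}
\end{align}
The value $\psi_j$ estimates the cost in which job~$j$ is involved at its present position. The jobs in $A_k(t)$ are said to be \emph{booked} at gap~$t$ in scenario~$k$. For these jobs, the price of their processing time at $t$ is not much higher than what they already pay. Since $\beta_k$ is nonincreasing, $A_k(t)$ grows with $t$ and contains $\{1,\dots,t\}$.

\begin{lemma}\label{lem:fixed}
There are functions $\alpha_k$ such that $\alpha_k(t)=\up{p_k(A_k(t))}$ for all $k$ and~$t$. They are nondecreasing, satisfy $\alpha_k\ge P_k$, and obey
\[
 2\delta\sum_j\psi_j\le10\e\qquad\text{and}\qquad\sum_jw_{jk}\alpha_k(j-1)\le\rho^3z_k^*+10\rho\e\quad\text{for all }k.
\]
\end{lemma}

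\begin{proof}
Start with $\alpha=0$ and repeatedly replace all values $\alpha_k(t)$ by $\up{p_k(A_k(t))}$. Larger values of $\alpha$ give larger values $\psi_j$ and larger sets $A_k(t)$. So the iterates increase, and as they range over a finite set, they reach a fixed point. Monotonicity in $t$ and $\alpha_k\ge P_k$ follow from the properties of $A_k(t)$ noted above.

Let $\Psi=\sum_j\psi_j$ and $Q_k=\sum_jw_{jk}\alpha_k(j-1)$. Fix $k$, and let $t_i$ be the first gap with $i\in A_k(t_i)$. Then $i\in A_k(j-1)$ if and only if $j>t_i$. Exchanging the order of summation, and using \eqref{eq:booked} and~\eqref{eq:axes}, we get
\begin{align*}
 Q_k&\le\rho\sum_jw_{jk}\,p_k(A_k(j-1))=\rho\sum_ip_{ik}W_k(t_i)\le\rho\sum_ip_{ik}\beta_k(t_i)\\
 &\le\rho\sum_i\bigl(\rho\,p_{ik}\beta_k(i)+2\delta\psi_i\bigr)\le\rho^3z_k^*+2\rho\delta\Psi.
\end{align*}
Bounding the maxima in~\eqref{eq:psi} by sums gives
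\[
 \Psi\le\sum_k(\rho z_k^*+Q_k)\le2K(\rho+\rho^3)+2K\rho\delta\Psi\le\tfrac{13}{2}K+\tfrac5{16}\Psi.
\]
Hence $\Psi\le10K$ and $2\delta\Psi\le10\e$. Substituting this into the bound on $Q_k$ finishes the proof.
\end{proof}

From now on $\alpha_k$, $\psi_j$, and $A_k(t)$ refer to this fixed point.

\begin{definition}
Job $j$ is \emph{free} if $j\in A_k(j-1)$ for all~$k$, and \emph{pinned} otherwise.
\end{definition}

Pinned jobs will keep their places. Free jobs will be redistributed among the gaps.

\subsection{Localization}
\label{sec:local}

To compare the gaps from the point of view of job~$j$, let
\[
 D_j(t)=\max_kp_{jk}\beta_k(t),\qquad U_j(t)=\max_kw_{jk}\alpha_k(t),\qquad\phi_j(t)=\max\{D_j(t),U_j(t)\}.
\]
The \emph{size} of $j$ is $c_j=\min_t\phi_j(t)$. We have $\beta_k(t)\ge w_{jk}$ for $t<j$ and $\alpha_k(t)\ge p_{jk}$ for $t\ge j$. Therefore
\begin{equation}\label{eq:sigma}
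 c_j\ge\sigma_j:=\max_kp_{jk}w_{jk}>0,
\end{equation}
and $c_j$ is a power of~$\rho$. The \emph{window} of $j$ is
\[
 I_j=\{t:\phi_j(t)\le c_j/\delta\}.
\]
As $D_j$ is nonincreasing and $U_j$ is nondecreasing, the window is a nonempty interval $[\ell_j,r_j]$ of gaps.

\begin{lemma}\label{lem:pinned}
Every pinned job $j$ satisfies $j-1\in I_j$. Every gap lies in the windows of at most $2K/\delta^2$ pinned jobs.
\end{lemma}

\begin{proof}
For every $k$ we have $\beta_k(j-1)\le\rho\beta_k(j)+\rho w_{jk}$. If $j$ is pinned, then the inequality in~\eqref{eq:booked} fails at $t=j-1$ for some~$k$, and so $2\delta\psi_j<\rho\sigma_j$. It follows that
\[
 \phi_j(j-1)\le\rho\psi_j+\rho\sigma_j\le(\rho^2/2+\rho\delta)\,\sigma_j/\delta\le\sigma_j/\delta.
\]
By~\eqref{eq:sigma}, this gives $j-1\in I_j$. It also gives $c_j\le\sigma_j/\delta$.

Now let $t\in I_j$, and choose $k$ with $\sigma_j=p_{jk}w_{jk}$. Then $\phi_j(t)\le p_{jk}w_{jk}/\delta^2$. If $j>t$, this implies $w_{jk}\ge\delta^2W_k(t)$. If $j\le t$, it implies $p_{jk}\ge\delta^2P_k(t)$. For given $k$ and~$t$, each of the two cases can apply to at most $1/\delta^2$ jobs.
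\end{proof}

Next we discard those contributions of a job that are small compared with its size. The \emph{profile} of $j$ consists of the vectors $d_j(t)$ and $u_j(t)$ with entries
\[
 d_{jk}(t)=\max\{\delta,\ p_{jk}\beta_k(t)/c_j\},\qquad u_{jk}(t)=\max\{\delta,\ w_{jk}\alpha_k(t)/c_j\}.
\]
Coordinatewise, $d_j$ is nonincreasing and $u_j$ is nondecreasing. Inside the window all entries belong to $\{\rho^{-R},\dots,\rho^R\}$. Let
\begin{align*}
 a_j&=\text{the last gap $t\in I_j$ with }u_j(t)=u_j(\ell_j),\\
 b_j&=\text{the first gap $t\in I_j$ with }d_j(t)=d_j(r_j).
\end{align*}
As far as the profile is concerned, it costs nothing to delay the job until~$a_j$, and nothing is gained by delaying it beyond~$b_j$.

For a free job~$j$, let $s_j=j-1$ if $j-1\in I_j$. Otherwise let $s_j$ be a gap with $\phi_j(s_j)=c_j$. We tentatively assign $j$ to the gap
\[
 \tau_j=\min\{\max\{s_j,a_j\},\,b_j\}.
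\]
Thus $\tau_j=b_j$ if $a_j\ge b_j$, and $\tau_j\in[a_j,b_j]$ otherwise.

\begin{lemma}\label{lem:free}
For every free job $j$ and every scenario~$k$:
\begin{enumerate}
\item[(i)] $j\in A_k(t)$ whenever $d_{jk}(t)=\delta$;
\item[(ii)] $j\in A_k(t)$ whenever $t\ge\tau_j$;
\item[(iii)] $c_ju_{jk}(\tau_j)\le w_{jk}\alpha_k(j-1)+2\delta\psi_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $j$ is free, $D_j(j-1)\le(\rho+2\delta)\psi_j$. Hence $c_j\le\phi_j(j-1)\le2\psi_j$. If $d_{jk}(t)=\delta$, then $p_{jk}\beta_k(t)\le\delta c_j\le2\delta\psi_j$, which proves~(i).

We claim that $d_j(\tau_j)\le d_j(s_j)$ and $u_j(\tau_j)\le u_j(s_j)$. If $\tau_j<s_j$, then $\tau_j=b_j$, where $d_j$ takes its minimum over the window. If $\tau_j>s_j$, then $\tau_j\le a_j$, so $u_j$ takes its minimum over the window at~$\tau_j$. In both cases the other inequality holds by monotonicity.

Suppose that $j-1\in I_j$. Then the claim gives
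\[
 p_{jk}\beta_k(\tau_j)\le\max\{\delta c_j,\ p_{jk}\beta_k(j-1)\},\qquad c_ju_{jk}(\tau_j)\le\max\{\delta c_j,\ w_{jk}\alpha_k(j-1)\}.
\]
As $\delta c_j\le2\delta\psi_j$ and $j\in A_k(j-1)$, we obtain $j\in A_k(\tau_j)$ and~(iii).

Suppose that $j-1\notin I_j$. Then $c_j<\delta\phi_j(j-1)\le2\delta\psi_j$, and all entries of $d_j(s_j)$ and $u_j(s_j)$ are at most~$1$. By the claim, both $p_{jk}\beta_k(\tau_j)$ and $c_ju_{jk}(\tau_j)$ are at most $c_j\le2\delta\psi_j$. Again we obtain $j\in A_k(\tau_j)$ and~(iii). Statement~(ii) follows because $A_k(t)$ grows with~$t$.
\end{proof}

\subsection{Regrouping jobs of the same type}
\label{sec:regroup}

The \emph{type} of a job $j$ with $a_j<b_j$ is the tuple $(a_j,b_j,d_j(a_j),u_j(b_j))$. A \emph{class} is the set of all free jobs of one type.

\begin{observation}\label{obs:type}
All jobs of a class with gaps $a<b$ have the same profile on $[a,b]$.
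\end{observation}

\begin{proof}
Since $a<n$ and $b>0$, the values $\beta_k(a)$ and $\alpha_k(b)$ are positive. For $t\in[a,b]$ we have
\[
 d_{jk}(t)=\max\Bigl\{\delta,\ d_{jk}(a)\frac{\beta_k(t)}{\beta_k(a)}\Bigr\},\qquad u_{jk}(t)=\max\Bigl\{\delta,\ u_{jk}(b)\frac{\alpha_k(t)}{\alpha_k(b)}\Bigr\}.\qedhere
\]
\end{proof}

So only the total size of a subset of a class matters. We replace arbitrary subsets by ones with a short description. Write $c(X)=\sum_{j\in X}c_j$.

\begin{lemma}\label{lem:Y}
For every class $G$ there is a map $Y$ from subsets of $G$ to subsets of $G$ such that
\begin{enumerate}
\item[(i)] $c(X)\le c(Y(X))\le\rho\,c(X)$;
\item[(ii)] $X\subseteq X'$ implies $Y(X)\subseteq Y(X')$;
\item[(iii)] given $G$ and the sizes of its jobs, a list containing all values of $Y$ can be computed in time $(L/\e)^{\OO(1/\e^2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_h$ be the list of the jobs in $G$ of size $\rho^h$, in input order, and let $\Lambda=\lceil\log_\rho(2n/\e)\rceil$. Set $Y(\emptyset)=\emptyset$. For $X\ne\emptyset$, let $q$ be the largest integer power of two with $q\le\e c(X)/(2\Lambda)$. Call $h$ \emph{tiny} if $\rho^h\le\e c(X)/(2n)$. If $h$ is tiny, then $Y(X)$ contains all of~$G_h$. Otherwise it contains the longest prefix of $G_h$ whose total size is at most $m_hq$, where $m_h=\lceil c(X\cap G_h)/q\rceil$. Only the first $\Lambda$ values of $h$ that are not tiny can have $m_h>0$, because all later ones satisfy $\rho^h>c(X)$.

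The set $Y(X)$ has at least as many jobs of each size as~$X$. Its excess in total size is at most $\e c(X)/2$ for the tiny values and at most $\Lambda q\le\e c(X)/2$ for the others. This proves~(i).

When $X$ grows, tiny values stay tiny, and $q$ is replaced by a multiple of itself. Hence $m_hq$ does not decrease for any $h$ that is still not tiny. This proves~(ii).

The set $Y(X)$ is determined by $q$, the largest tiny~$h$, and the next $\Lambda$ numbers~$m_h$. There are $(L/\e)^{\OO(1)}$ choices for the first two. The numbers $m_h$ sum to at most $c(X)/q+\Lambda\le5\Lambda/\e$, so there are at most $2^{\Lambda+5\Lambda/\e}=(n/\e)^{\OO(1/\e^2)}$ choices for them.
\end{proof}

We can now give each free job its final gap~$\tau'_j$. If $a_j\ge b_j$, let $\tau'_j=\tau_j=b_j$. For a class $G$ with gaps $a<b$, and for $t\in[a,b-1]$, put
\[
 X_t=\{j\in G:\tau_j\le t\}\qquad\text{and}\qquad Y_t=Y(X_t).
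\]
For $j\in G$, let $\tau'_j$ be the first such $t$ with $j\in Y_t$, or $b$ if there is none. The sets $Y_t$ are nested, so $Y_t=\{j\in G:\tau'_j\le t\}$. Finally, for $t=0,\dots,n$ define
\[
 S_t=\{j\text{ free}:\tau'_j\le t\}\cup\{j\text{ pinned}:j\le t\}.
\]
Let $\mathcal C$ consist of $\emptyset$, the sets $S_0\subseteq\dots\subseteq S_n=J$, and the sets $S_{j-1}\cup\{j\}$ for all pinned jobs~$j$. This is a chain.

\begin{lemma}\label{lem:chain}
Every schedule $\pi$ that follows $\mathcal C$ satisfies $z_k(\pi)\le\rho^4z_k^*+29\e$ for all~$k$.
\end{lemma}

\begin{proof}
Fix $k$. We first show that
\begin{equation}\label{eq:load}
 p_k(S_t)\le\rho\,p_k(A_k(t))\le\rho\,\alpha_k(t)\qquad\text{for all }t.
\end{equation}
A pinned job in $S_t$ satisfies $j\le t$ and therefore lies in $A_k(t)$. A free job in $S_t$ with $a_j\ge b_j$ lies in $A_k(t)$ by Lemma~\ref{lem:free}(ii). So it suffices to prove $p_k(G\cap S_t)\le\rho\,p_k(G\cap A_k(t))$ for each class~$G$. Let $a<b$ be its gaps, and let $d,u$ be its common profile on $[a,b]$.

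If $t<a$, then $G\cap S_t=\emptyset$. If $t\ge b$, then $G\subseteq A_k(t)$ by Lemma~\ref{lem:free}(ii). Let $a\le t<b$. If $d_k(t)=\delta$, then $G\subseteq A_k(t)$ by Lemma~\ref{lem:free}(i). Otherwise $p_{jk}=c_jd_k(t)/\beta_k(t)$ for all $j\in G$, so processing times are proportional to sizes within~$G$. Lemmas~\ref{lem:Y}(i) and~\ref{lem:free}(ii) then give
\[
 p_k(G\cap S_t)=p_k(Y_t)\le\rho\,p_k(X_t)\le\rho\,p_k(G\cap A_k(t)).
\]
This proves~\eqref{eq:load}.

Next, summation by parts and $c(Y_t)\ge c(X_t)$ show that each class satisfies
\begin{align*}
 \sum_{j\in G}c_ju_k(\tau'_j)&=c(G)u_k(b)-\sum_{t=a}^{b-1}\bigl(u_k(t+1)-u_k(t)\bigr)c(Y_t)\\
 &\le c(G)u_k(b)-\sum_{t=a}^{b-1}\bigl(u_k(t+1)-u_k(t)\bigr)c(X_t)=\sum_{j\in G}c_ju_k(\tau_j).
\end{align*}
Free jobs outside the classes have $\tau'_j=\tau_j$. Using $w_{jk}\alpha_k(t)\le c_ju_{jk}(t)$ and Lemma~\ref{lem:free}(iii), we conclude that
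\[
 \sum_{j\text{ free}}w_{jk}\alpha_k(\tau'_j)\le\sum_{j\text{ free}}\bigl(w_{jk}\alpha_k(j-1)+2\delta\psi_j\bigr).
\]
In $\pi$, all predecessors of a free job $j$ lie in $S_{\tau'_j}$, and the predecessors of a pinned job $j$ form the set~$S_{j-1}$. By~\eqref{eq:load} and Lemma~\ref{lem:fixed},
\[
 z_k(\pi)\le\rho\Bigl(\sum_jw_{jk}\alpha_k(j-1)+2\delta\sum_j\psi_j\Bigr)\le\rho^4z_k^*+10(\rho^2+\rho)\e\le\rho^4z_k^*+29\e.\qedhere
\]
\end{proof}

\subsection{A search space of polynomial size}
\label{sec:search}

There are too many possibilities for the functions $\alpha_k$ and $\beta_k$ to enumerate them. However, a single set $S_t$ depends on only a few of their values. Call a gap $s\ge1$ a \emph{drop} of $\beta_k$ if $\beta_k(s)<\beta_k(s-1)$. Call a gap $s<n$ a \emph{rise} of $\alpha_k$ if $\alpha_k(s)<\alpha_k(s+1)$.

\begin{definition}
The \emph{sites} of a gap $t$ are $t$ itself, $t+1$ if $t<n$, and, for each~$k$, the first $2R+1$ drops of $\beta_k$ greater than $t$ and the last $2R+1$ rises of $\alpha_k$ smaller than~$t$ (all of them, if there are fewer). The \emph{view} from $t$ is the list of the vectors $(\alpha_k(s),\beta_k(s))_{k=1}^K$ over all sites~$s$ in increasing order, with the entry of $t$ marked.
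\end{definition}

There are $\OO(KR)$ sites. They may be far from~$t$, and each of them records all $K$ scenarios. Every drop or rise changes the function by a factor of at least~$\rho$, and $\delta^2=\rho^{-2R}$. This gives the following.

\begin{observation}\label{obs:sites}
A drop $s>t$ of $\beta_k$ with $\beta_k(s-1)\ge\delta^2\beta_k(t)$ is a site of~$t$. So is a rise $s<t$ of $\alpha_k$ with $\alpha_k(s+1)\ge\delta^2\alpha_k(t)$.
\end{observation}

\begin{lemma}\label{lem:view}
From the view from $t$ and the processing times and weights of a job~$j$, we can decide in polynomial time which of the following five cases holds:
\begin{center}
\begin{tabular}{lll}
(a) $t<\ell_j$; & (b) $t\in I_j$ and $t<\min\{a_j,b_j\}$; & (c) $a_j\le t<b_j$;\\[2pt]
(d) $t\in I_j$ and $t\ge b_j$; & (e) $t>r_j$.
\end{tabular}
\end{center}
In case~(c), $a_j$ and $b_j$ are sites, and we can compute their places in the view, the size~$c_j$, and the vectors $d_j(a_j)$ and $u_j(b_j)$.
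\end{lemma}

\begin{proof}
The view lets us evaluate $D_j$, $U_j$, and $\phi_j$ at all sites. Let $\hat c\ge c_j$ be the minimum of $\phi_j$ over the sites. We first show:
\begin{equation}\label{eq:star}
 \text{if }\ \delta\phi_j(t)\le v\le\phi_j(t)\ \text{ and }\ c_j<v,\ \text{ then }\ \hat c<v.
\end{equation}
Some gap $s\ne t$ has $\phi_j(s)<v$. Suppose that there is one with $s>t$, and take the first. Then $\phi_j(s-1)\ge v$, whereas $U_j(s-1)\le U_j(s)<v$. So for some $k$,
\[
 p_{jk}\beta_k(s)<v\le p_{jk}\beta_k(s-1).
\]
Thus $s$ is a drop of $\beta_k$. Moreover, $v\ge\delta\phi_j(t)\ge\delta p_{jk}\beta_k(t)$, so $s$ is a site by Observation~\ref{obs:sites}. If there is such a gap with $s<t$, we take the last one and find in the same way that it is a rise and a site. This proves~\eqref{eq:star}.

If $t\notin I_j$, then~\eqref{eq:star} with $v=\delta\phi_j(t)$ gives $\hat c<\delta\phi_j(t)$. If $t\in I_j$, then $\hat c\ge c_j\ge\delta\phi_j(t)$. So we can test whether $t\in I_j$. In case~(a) we have $U_j(t)\le c_j/\delta<D_j(t)$, and in case~(e) we have $D_j(t)\le c_j/\delta<U_j(t)$. Comparing $D_j(t)$ with $U_j(t)$ tells these two cases apart.

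Now let $t\in I_j$. Then $\hat c=c_j$, since otherwise~\eqref{eq:star} with $v=\hat c$ would give a contradiction. We therefore know the profile at all sites, and we know which sites lie in~$I_j$. Let $\hat\ell$ and $\hat r$ be the first and the last of these.

If $b_j>t$, then $d_j(b_j-1)\ne d_j(b_j)$. Hence $b_j$ is a drop of some $\beta_k$ with
\[
 p_{jk}\beta_k(b_j-1)>\delta c_j\ge\delta^2p_{jk}\beta_k(t),
\]
and so $b_j$ is a site. Symmetrically, if $a_j<t$, then $a_j$ is a site. Since $t$ is a site as well, we have $\hat r\ge b_j$ and $\hat\ell\le a_j$ in all cases. Consequently $d_j(\hat r)=d_j(r_j)$ and $u_j(\hat\ell)=u_j(\ell_j)$.

It follows that case~(d) holds if and only if $d_j(t)=d_j(\hat r)$. If it does not hold, then $b_j$ is the first site $s>t$ with $d_j(s)=d_j(\hat r)$, and $t+1\in I_j$. Case~(b) then holds if and only if $u_j(t+1)=u_j(\hat\ell)$. Otherwise we are in case~(c), and $a_j$ is the last site $s\le t$ with $u_j(s)=u_j(\hat\ell)$.
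\end{proof}

\begin{lemma}\label{lem:family}
In time $L^{(K/\e)^{\OO(K)}}$ we can compute from the rounded instance a family $\F$ of job sets that contains the chain~$\mathcal C$.
\end{lemma}

\begin{proof}
We describe a sequence of guesses that produces $S_t$ for any given~$t$.

First guess the view from~$t$. It has $\OO(K^2R)$ entries, each of which is zero or one of $\OO(L/\e)$ powers of~$\rho$. Sort the jobs into the five cases of Lemma~\ref{lem:view}. The jobs in case~(a) are not in~$S_t$, and those in case~(e) are in~$S_t$. For a free job this holds because $\tau'_j\in I_j$, and for a pinned job because $j-1\in I_j$.

All other jobs have $t$ in their windows. By Lemma~\ref{lem:pinned}, at most $2K/\delta^2$ of them are pinned. Guess these jobs, and guess which of them belong to~$S_t$.

The remaining jobs are free, so $\min\{a_j,b_j\}\le\tau'_j\le b_j$. Hence those in case~(b) are not in~$S_t$, and those in case~(d) are in~$S_t$. The free jobs in case~(c) form a union of entire classes. Lemma~\ref{lem:view} gives us these classes and the sizes of their jobs. Each type is specified by two sites and $2K$ profile entries, so there are at most $\OO(KR)^2(2R+1)^{2K}$ such classes. For each of them, $G\cap S_t=Y_t$ appears in the list of Lemma~\ref{lem:Y}(iii), and we guess it. This determines~$S_t$.

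We enumerate all guesses and discard those for which a step is undefined. Since $R=\OO(\log(K/\e)/\e)$ and $1/\delta=\OO(K/\e)$, their number is
\[
 (L/\e)^{\OO(K^2R)}\cdot n^{\OO(K/\delta^2)}\cdot(L/\e)^{\OO(K^2R^2(2R+1)^{2K}/\e^2)}=L^{(K/\e)^{\OO(K)}}.
\]
Let $\F$ consist of the empty set, the sets produced, and all sets obtained from these by adding one job.
\end{proof}

We are ready to prove the main theorem.

\begin{theorem}\label{thm:main}
For every $K$ and every rational $\e\in(0,1/4]$, an $\e$-Pareto set can be computed deterministically in time $L^{(K/\e)^{\OO(K)}}$.
\end{theorem}

\begin{proof}
For each candidate $(B_1,\dots,B_K)$, round the instance, compute the family of Lemma~\ref{lem:family}, and run the dynamic program of Lemma~\ref{lem:dp}. Output all schedules found. All numbers involved have polynomial length, so the running time is as stated.

Consider a schedule $\pi^*$ and the candidate that belongs to it. The bound in Lemma~\ref{lem:chain} is at most $2\rho^4+29\e<13$. Hence we output a schedule $\pi$ with $z_k(\pi)\le\rho^4z_k^*+30\e$ for all~$k$. We use~\eqref{eq:rounding}, together with $\rho^6\le1+12\e\le4$ and $B_k\le2\max\{1,Z_k(\pi^*)\}$, to obtain
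\[
 Z_k(\pi)\le\rho^6\bigl(Z_k(\pi^*)+\e\bigr)+30\e B_k\le Z_k(\pi^*)+76\e\max\{1,Z_k(\pi^*)\}.
\]
Now run the algorithm with $\e/76$ in place of~$\e$. If $Z_k(\pi^*)\ge1$, we get $Z_k(\pi)\le(1+\e)Z_k(\pi^*)$. If $Z_k(\pi^*)=0$, we get $Z_k(\pi)<1$, and so $Z_k(\pi)=0$ by integrality.
\end{proof}

\section{Risk criteria, feedback arc sets, and precedence constraints}
\label{sec:applications}

A \emph{criterion} is a nondecreasing function $\Gamma:\mathbb R_+^K\to\mathbb R_+$ that can be evaluated in polynomial time and satisfies $\Gamma(\lambda z)\le\lambda\Gamma(z)$ for $\lambda\ge1$. Examples are the maximum, the expectation, every ordered weighted average, the value at risk, and the conditional value at risk. Choosing the best schedule from an $\e$-Pareto set gives the following.

\begin{corollary}\label{cor:criteria}
For every fixed $K$ and every criterion~$\Gamma$, there is a PTAS for minimizing $\Gamma$ of the $K$ total weighted completion times. The same holds for total weighted start times.
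\end{corollary}

In the minimum feedback arc set problem we are given weights $M_{ij}\ge0$ for all ordered pairs $i\ne j$. We seek an order of the elements that minimizes the sum of $M_{ij}$ over all pairs with $i$ before~$j$; here $M_{ij}$ is the weight of the arc from $j$ to~$i$. If $M_{ij}=\sum_kp_{ik}w_{jk}$, this objective equals $\sum_kZ_k$. It is important here that Theorem~\ref{thm:main} concerns start times, since the diagonal terms $p_{jk}w_{jk}$ may be much larger than the optimum.

\begin{corollary}\label{cor:fas}
For every fixed~$K$, minimum feedback arc set has a PTAS on instances whose weights are given as $M_{ij}=\sum_{k=1}^Kp_{ik}w_{jk}$ for $i\ne j$, with nonnegative rationals $p_{ik}$ and~$w_{jk}$.
\end{corollary}

An \emph{interval order} assigns an interval $[x_j,y_j]$ to each job and requires $i$ to precede $j$ whenever $y_i<x_j$. The case of one interval order and one scenario in the next corollary is due to Sitters~\cite{Sit21}.

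\begin{corollary}\label{cor:prec}
Corollary~\ref{cor:criteria} remains true if schedules must respect a fixed number of given interval orders.
\end{corollary}

\begin{proof}
We may assume that all endpoints are integers in $[0,2n]$. Let $b=n^2$. For each interval order, add a scenario in which job $j$ has processing time $b^{x_j}$ and weight $b^{2n-y_j}$. Running $j$ before $i$ then contributes $b^{2n+x_j-y_i}$ to the weighted start time. This is at least $b^{2n+1}$ if the order requires $i$ to precede~$j$, and at most $b^{2n}$ otherwise. A schedule that respects the order therefore costs at most $\binom n2b^{2n}<b^{2n+1}/2$ in this scenario, and any other schedule costs at least $b^{2n+1}$.

Compute an $\e$-Pareto set for the enlarged instance. The member that matches an optimal feasible schedule is itself feasible. We return the best feasible member.
\end{proof}

\section{Scheduling with two scenarios is strongly NP-hard}
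\label{sec:hardness}

We show that the PTAS cannot be improved to an FPTAS. The reduction is from the NP-hard vertex cover problem~\cite{Karp72}. It uses the classical fact that any two points of the moment curve in $\mathbb R^4$ are the only minimizers of some linear function on the curve~\cite{Gale63}. This allows us to confine a job to two positions of our choice.

\begin{theorem}\label{thm:hard}
For $K=2$, minimizing $Z_1+Z_2$ is strongly NP-hard. Equivalently, minimizing the average total weighted completion time over two scenarios is strongly NP-hard.
\end{theorem}

\begin{proof}
We write a job as a vector $x=(p_1,w_1,p_2,w_2)$. Let $M(x,y)=p_1(x)w_1(y)+p_2(x)w_2(y)$ be the cost incurred when $x$ precedes~$y$, and let $\Delta(x,y)=M(x,y)-M(y,x)$. Both forms are bilinear.

Take a graph on the vertices $1,\dots,m$. For each $t\in\{1,\dots,m\}$, each vertex~$v$, and each edge $e=uv$ with $u<v$, define
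\begin{align*}
 g_t&=\bigl(t^4-(t-1)^4,\ t^3-(t-1)^3,\ t^2-(t-1)^2,\ 1\bigr),\\
 y_v&=(4v,3,0,0),\qquad y'_v=(0,0,2v,1),\qquad f=(0,0,1,0),\\
 x_e&=(v-u)\cdot\bigl(2(u+v),\ 1,\ 2uv(u+v),\ (u+v)^2+2uv\bigr).
\end{align*}
The instance consists of
\begin{itemize}
\item a \emph{separator} $H^6g_t$ for each~$t$;
\item a \emph{first job} $H^4y_v+Hf$ and a \emph{second job} $H^4y'_v$ for each vertex~$v$;
\item an \emph{edge job} $H^2x_e+\theta_ef$ for each edge~$e$.
\end{itemize}
The integers $\theta_e$ are chosen below. They are independent of $H$ and have absolute value $m^{\OO(1)}$.

The cost of any schedule is a polynomial in $H$ with integer coefficients. These coefficients, and the numbers~$\theta_e$, are bounded in absolute value by some $C=m^{\OO(1)}$. Set $H=8C+1$. Then all job data are nonnegative integers of size $m^{\OO(1)}$, and comparing costs amounts to comparing their coefficients lexicographically. The degrees above $4$ that occur are $12$, $10$, $8$, $7$, $6$, and~$5$. We minimize these coefficients one after the other.

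\smallskip\noindent\emph{Degree 12.} This is the cost among the vectors~$g_t$. In both scenarios the ratio of processing time to weight of $g_t$ increases strictly with~$t$. Indeed, it is $2t-1$ in the second scenario, and by Cauchy's mean value theorem it is $4\xi/3$ for some $\xi\in(t-1,t)$ in the first. So $\Delta(g_s,g_t)<0$ for $s<t$, and the separators must appear in the order $1,\dots,m$.

Let \emph{slot}~$t$ be the part of the schedule that is preceded by exactly $t$ separators. We have $g_1+\dots+g_t=(t^4,t^3,t^2,t)$. Hence, up to a term independent of~$t$, the cost between the vectors $g_s$ and a vector $(p_1,w_1,p_2,w_2)$ in slot~$t$ is
\begin{equation}\label{eq:quartic}
 w_1t^4-p_1t^3+w_2t^2-p_2t.
\end{equation}

\smallskip\noindent\emph{Degree 10.} For $y_v$ and $y'_v$, the polynomial~\eqref{eq:quartic} is $3t^4-4vt^3$ and $t^2-2vt$, respectively. Over $t\ge0$, each has its unique minimum at $t=v$. So both jobs of vertex $v$ must lie in slot~$v$. We call $v$ \emph{open} if its first job precedes its second job.

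\smallskip\noindent\emph{Degrees 8 and 7.} The cost among the vectors $y_v$ and $y'_v$ is now fixed, because $M(y_v,y'_v)=M(y'_v,y_v)=0$. The rest of degree $8$ is the cost between the $g_t$ and the~$x_e$. For $e=uv$, the polynomial~\eqref{eq:quartic} equals $(v-u)(t-u)^2(t-v)^2$ plus a constant. So the edge job must lie in slot $u$ or slot~$v$. Degree $7$ involves only separators and first jobs, and is fixed.

\smallskip\noindent\emph{Degree 6.} This coefficient is a sum over the edges. If the job of $e=uv$ lies in slot $z\in\{u,v\}$, then its term is $\theta_e(m-z)$ plus the cost between $x_e$ and all vectors $y_w,y'_w$. Let $z'$ be the other endpoint of~$e$. We compute
\[
 \Delta(y_z,x_e)=(v-u)\bigl(4z-6(u+v)\bigr)<0,\qquad\Delta(y'_z,x_e)=2(v-u)z^2(z+3z')>0.
\]
Within slot~$z$, the term is therefore smallest exactly when the edge job comes after the first job of $z$ and before the second job of~$z$. In that case we say that $e$ is \emph{served} by~$z$, and we let $F_e(z)$ be the resulting cost between $x_e$ and the vectors $y_w,y'_w$. Choose
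\[
 \theta_e=\frac{F_e(v)-F_e(u)}{v-u}.
\]
This is an integer, as all entries of $x_e$ are divisible by $v-u$. It makes the terms for being served by $u$ and by $v$ equal. Thus the coefficient of degree $6$ is minimal if and only if every edge is served. This can be arranged if and only if the open vertices form a vertex cover.

\smallskip\noindent\emph{Degree 5.} We have $M(f,y'_w)=1$, while $M(f,y_w)=0$ and $M(\cdot,f)=0$. So this coefficient counts the pairs in which a first job precedes a second job. It equals $\binom m2$ plus the number of open vertices.

\smallskip
Consequently, the open vertices of an optimal schedule form a minimum vertex cover. To state this as a decision problem, let $Z^\circ$ be the cost of a schedule as above in which all vertices are open and all edges are served. The terms of degree at most $4$ of two schedules differ by less than $H^5/2$. Hence the graph has a vertex cover of size at most $\kappa$ if and only if the optimal cost is at most $Z^\circ-(m-\kappa-\frac12)H^5$.
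\end{proof}

\begin{corollary}\label{cor:nofptas}
Unless P$=$NP, there is no FPTAS for minimizing the average or the maximum total weighted completion time over $K$ scenarios, for any $K\ge2$.
\end{corollary}

\begin{proof}
Scenarios with zero weights can be added freely, so let $K=2$. On instances with polynomially bounded data, all total weighted completion times are polynomially bounded integers, and an FPTAS yields an exact polynomial-time algorithm. For the average this contradicts Theorem~\ref{thm:hard}.

For the maximum, take an instance from the proof of that theorem and positive integers $B_1,B_2$. Multiply the weights of the first scenario by $B_2$ and those of the second by~$B_1$. The min-max optimum is at most $B_1B_2$ if and only if some schedule has original costs at most $B_1$ and~$B_2$. Trying the polynomially many relevant pairs $(B_1,B_2)$ would give the minimum average.
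\end{proof}

\section{Conclusion}

For any fixed number of scenarios, the total weighted completion time on one machine can be approximated arbitrarily well, even when processing times and weights are both uncertain. Two scenarios already exclude an FPTAS, and by~\cite{MMS13} an unbounded number of scenarios excludes any constant factor for the min-max problem, under the respective complexity assumptions.

The exponent of our running time depends on~$\e$, and we do not know whether there is an efficient PTAS for each fixed~$K$. It would also be interesting to allow nonlinear cost functions. Our bookings rely on the fact that the price of processing time depends only on the remaining weight, and this is no longer true in that setting.

\end{document}
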